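\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\Ci}{\mathscr{C}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ncal}{\mathfrak{n}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dg}[2]{\langle #1\rangle_{#2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Partial captivity and tangencies]{Partial captivity and tangencies for U(1) extensions of expanding maps on the circle}
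\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extension
\[
f(x,s)=(E(x),\,s+\tau(x)\ \text{mod }1)
\]
of an expanding circle map $E$. Faure's partial captivity condition is known to hold for a residual set of $\tau\in\Ci^r$, $r\ge2$. We show that it fails exactly when exponentially many unstable curves through one point are tangent to order $r$. For analytic $E$ and $\tau$, it therefore holds if and only if $\tau$ is not cohomologous to a constant. For every fixed $E$ of class $\Ci^r$, it holds on an open dense set of $\tau\in\Ci^r$ if and only if $r\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a $\Ci^r$ map of $\Sone=\R/\Z$ of degree $\ell\ge2$ with $1<\lambda\le E'\le\Lambda$. Throughout, $r$ is an integer $\ge2$ or $\infty$. A real function $\tau\in\Ci^r(\Sone)$ defines a partially hyperbolic map of the torus,
\[
f(x,s)=(E(x),\,s+\tau(x)\ \text{mod }1).
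\]
The degenerate case is that in which $\tau$ is \emph{cohomologous to a constant}, meaning that $\tau=\varphi\circ E-\varphi+c$ with $\varphi\in\Ci^r(\Sone)$ and $c\in\R$. In all other cases $f$ mixes exponentially fast \cite{Dolgopyat,BE}. For an explicit spectral gap, Faure \cite{Faure}, following Tsujii \cite{Tsujii}, assumed the \emph{partial captivity condition}. Under it, and for smooth data, the spectral radius of $u\mapsto e^{i\nu\tau}\,u\circ E$ on a Sobolev space of sufficiently negative order is at most $\lambda^{-1/2}+o(1)$ as $\nu\to\infty$.

Nakano, Tsujii and Wittsten \cite{NTW} proved that, for fixed $E$, the condition holds for a residual set of $\tau\in\Ci^r(\Sone)$. Their proof is by perturbation. It does not decide whether a given $\tau$ satisfies the condition, or whether the condition is stable. Weaker transversality conditions have been characterized cohomologically \cite{BE,CF}, but we know of no such result for partial captivity. In this paper we address both questions.

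We need some notation. We may assume that $E$ has a lift $\widehat E:\R\to\R$ fixing $0$. Let $\A=\{0,\dots,\ell-1\}$ and $g_j(x)=\widehat E^{-1}(x+j)$ for $j\in\A$. For a word $w=w_1\cdots w_n$ put $g_w=g_{w_n}\circ\dots\circ g_{w_1}$. For a finite or infinite word $\alpha$, with prefixes $[\alpha]_k=\alpha_1\cdots\alpha_k$, set
\[
S(x;\alpha)=S_\tau(x;\alpha)=\sum_{k=1}^{|\alpha|}(\tau\circ g_{[\alpha]_k})'(x).
\]
Fix $\vartheta>\|\tau'\|_\infty/(\lambda-1)$. The cone of slopes $[-\vartheta,\vartheta]$ is invariant under $Df$. The largest number of its images under $Df^n$ that share a direction at one point is
\[
\ncal(\tau;n)=\sup_{x\in[0,1],\,\eta\in\R}\#\{w\in\A^n\mid |\eta-S(x;w)|\le\vartheta g_w'(x)\}.
\]
This sequence is sub-multiplicative, and
$\ncal(\tau)=\lim_n\ncal(\tau;n)^{1/n}=\inf_n\ncal(\tau;n)^{1/n}$
is independent of $\vartheta$, see \cite{NTW}.

\begin{dfn}[\cite{Faure,NTW}]
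The map $f$, or the function $\tau$, is \emph{partially captive} when $\ncal(\tau)=1$.
\end{dfn}

For $\alpha\in\A^\infty$, the function $S(\cdot;\alpha)$ is the slope of the unstable curve with past $\alpha$. We denote its jet by $\mathbf S_r(x;\alpha)=(\partial_x^iS(x;\alpha))_{0\le i<r}$ and count exact tangencies:
\[
\ncal_r(\tau;n)=\sup_{x\in[0,1],\,\mathbf v\in\R^r}\#\{[\alpha]_n\mid\alpha\in\A^\infty,\ \mathbf S_r(x;\alpha)=\mathbf v\}.
\]
Our first result is that these account for the whole growth rate of $\ncal(\tau;n)$.

\begin{thm}\label{thm:formula}
Let $2\le r\le\infty$ and let $E$ and $\tau$ be of class $\Ci^r$. Then
\[
\ncal(\tau)^n\le\ncal_r(\tau;n)\le\ncal(\tau;n)\quad\text{for all }n\ge1.
\]
In particular, $\ncal(\tau)=\lim_n\ncal_r(\tau;n)^{1/n}$.
\end{thm}

Together with a theorem of Gao and Shen \cite{GS}, this settles the analytic case.

\begin{cor}\label{cor:analytic}
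If $E$ and $\tau$ are real analytic, then $f$ is partially captive if and only if $\tau$ is not cohomologous to a constant.
\end{cor}

For instance, Faure's bound applies to $E(x)=2x$ and $\tau(x)=\cos2\pi x$, the example studied numerically in \cite{Faure}. In finite smoothness we consider
\[
\U_r=\{\tau\in\Ci^r(\Sone)\mid\ncal_r(\tau;1)=1\}.
\]

\begin{thm}\label{thm:open}
Let $2\le r<\infty$ and fix any $\Ci^r$ expanding map $E$.
\begin{enumerate}
\item The interior of the set of partially captive functions in $\Ci^r(\Sone)$ is $\U_r$.
\item If $r\ge3$, then $\U_r$ is dense in $\Ci^r(\Sone)$.
\item If $r=2$, then $\U_r$ is not dense in $\Ci^r(\Sone)$.
\end{enumerate}
If $E$ is $\Ci^\infty$, partial captivity also holds on an open dense subset of $\Ci^\infty(\Sone)$.
\end{thm}

Thus the residual set of \cite{NTW} can be taken open when $r\ge3$. In $\Ci^2(\Sone)$, by contrast, there is a nonempty open set in which the condition and its negation both hold densely.

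\section{Proof of Theorem \ref{thm:formula}}

Until Subsection \ref{ss:end} we take $r<\infty$. Logarithms are to base $2$. Constants $C$ may change from line to line and may depend on $E$, $\tau$ and $r$.

\subsection{Notation}
Let $\|w\|$ be the length of $g_w([0,1])$. The standard distortion estimates give, on any fixed bounded interval,
\begin{equation}\label{eq:dist}
C^{-1}\|w\|\le g_w',\qquad |g_w^{(i)}|\le C\|w\|\quad(1\le i\le r).
\end{equation}
For distinct $\alpha,\beta\in\A^\infty$ with longest common prefix $w$, put $\dist(\alpha,\beta)=\|w\|$. We have
\begin{equation}\label{eq:cocycle}
S(x;w\alpha)=S(x;w)+g_w'(x)S(g_w(x);\alpha).
\end{equation}
Hence $\alpha\mapsto S(\cdot;\alpha)$ is Lipschitz from $\A^\infty$ to $\Ci^{r-1}([0,1])$. Since $|S|\le\vartheta$, it also follows that $\ncal_r(\tau;n)\le\ncal(\tau;n)$. For the other inequality we may suppose $\ncal(\tau)>1$.

For $\omega\in\A^\Z$ write $\omega_i^j=\omega_i\cdots\omega_j$ and $\F_k=\sigma(\omega_i:i\le k)$, and define
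\[
X_k=\lim_{j\to\infty}g_{\omega_{k-j}^k}(0),\qquad
Y_k=S(X_k;\omega_{k+1}^\infty),\qquad
\mathbf Y_k=\mathbf S_r(X_k;\omega_{k+1}^\infty).
\]
With $S_k=S(X_0;\omega_1^k)$ and $L_k=\sum_{i=1}^k\log E'(X_i)$, identity \eqref{eq:cocycle} reads
\begin{equation}\label{eq:Y}
Y_0=S_k+2^{-L_k}Y_k.
\end{equation}
We write $H$ for Shannon entropy. For real $t\ge0$ put $\dg yt=\lfloor2^ty\rfloor$, and let $H_t(\mu)$ be the entropy of $\dg yt$ when $y$ has law $\mu$. This quantity changes by $O(1)$ if we translate $\mu$, change $t$ by $O(1)$, or move each point by $O(2^{-t})$. In particular, for integers $m\ge1$,
\begin{equation}\label{eq:tele}
\frac1m\int_a^b\bigl(H_{t+m}(\mu)-H_t(\mu)\bigr)\,dt=H_b(\mu)-H_a(\mu)+O(m).
\end{equation}

\subsection{A difficulty caused by the supremum}
We follow the scheme of Hochman \cite{Hochman}, in which a loss of dimension forces extremely close overlaps. Ren \cite{Ren} carried it out for the SRB measure of analytic solenoidal attractors over $x\mapsto\ell x$. That controls typical points $(x,\eta)$, whereas $\ncal(\tau;n)$ concerns the worst point. For self-similar measures the worst point is controlled by Shmerkin's theorem \cite{Shmerkin}, from which Jordan and Rapaport \cite{JR} deduced a dimension formula for all ergodic measures. The convolution structure used there is absent here.

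We argue in the opposite direction. We first replace the worst point by an ergodic measure, about which nothing further is known. We then recover an approximate convolution by conditioning on a long block of symbols.

\subsection{Consequences of the condition $\ncal(\tau)>1$}
The first step is a form of the variational principle for preimage entropy (compare \cite{WZ}).

\begin{lem}\label{lem:measure}
There is an ergodic shift-invariant probability $\Pb$ on $\A^\Z$ such that
$\kappa:=H(\omega_1\mid\F_0,Y_0)\ge\log\ncal(\tau)$.
\end{lem}

\begin{proof}
Let $Q=[0,1]\times[-\vartheta,\vartheta]$ and
$\Phi_j(x,\eta)=(g_jx,\,E'(g_jx)\eta-\tau'(g_jx))$.
A word $w$ is counted at $\zeta_0=(x,\eta)$ in the definition of $\ncal(\tau;n)$ exactly when the orbit $\zeta_k=\Phi_{w_k}(\zeta_{k-1})$ stays in $Q$ for $0\le k\le n$. Take a maximizing $\zeta_0$ and choose $w$ uniformly among these words. Then
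\[
\sum_{k=0}^{n-1}H(w_{k+1}\mid\zeta_k)\ge H(w)\ge n\log\ncal(\tau).
\]
Let $\pi_n$ be the average of the laws of $(\zeta_k,w_{k+1})$ on $Q\times\A$, and let $\pi$ be a weak limit point. The functional $\pi\mapsto H_\pi(j\mid\zeta)$ is the infimum of $-\int\log p(j\mid\zeta)\,d\pi$ over continuous positive probability kernels $p$. It is therefore concave and upper semicontinuous, and $H_\pi(j\mid\zeta)\ge\log\ncal(\tau)$.

Under $\pi$, the points $\zeta$ and $\Phi_j(\zeta)$ have the same law. So there is a two-sided stationary Markov chain in $Q$ which draws $\omega_{k+1}$ from $\pi(\cdot\mid\zeta_k)$ and moves to $\zeta_{k+1}=\Phi_{\omega_{k+1}}(\zeta_k)$. Boundedness forces $\zeta_k=(X_k,Y_k)$, and the Markov property gives $H(\omega_1\mid\F_0,Y_0)=H_\pi(j\mid\zeta)$. Invariant events belong to $\F_0$ modulo null sets. Hence this entropy is the average of its values on the ergodic components, and some component has the required property.
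\end{proof}

We fix this $\Pb$, and put
\[
h=H(\omega_1\mid\F_0),\qquad\chi=\Ex L_1,\qquad\kappa_r=H(\omega_1\mid\F_0,\mathbf Y_0).
\]
Then $0<\kappa\le h\le\chi$, the last inequality because $\sum_{w\in\A^n}\|w\|=1$. Given $\F_k$, the variables $Y_0$ and $Y_k$ determine each other by \eqref{eq:cocycle}, and so do $\mathbf Y_0$ and $\mathbf Y_k$. The chain rule yields
\begin{equation}\label{eq:chain}
n\kappa=H(\omega_1^n\mid\F_0,Y_0),\qquad
n\kappa_r=H(\omega_1^n\mid\F_0,\mathbf Y_0)\le\log\ncal_r(\tau;n).
\end{equation}
Our aim is to prove $\kappa\le\kappa_r$.

Let $\mu_k$ be the conditional law of $Y_k$ given $\F_k$, and let $\mathsf H(t)=\Ex H_t(\mu_0)=H(\dg{Y_0}t\mid\F_0)$. By \eqref{eq:chain} and \eqref{eq:Y},
\[
\mathsf H(\chi n)+n\kappa\le H(\omega_1^n,\dg{Y_0}{\chi n}\mid\F_0)\le hn+\Ex|L_n-\chi n|+C,
\]
so that
\begin{equation}\label{eq:drop}
\mathsf H(\chi n)\le(h-\kappa)n+o(n).
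\end{equation}

\begin{lem}\label{lem:dim}
There is $d<1$ such that $H_M(\mu_0)/M\to d$ in $L^1$. Moreover, for each $\ve>0$ and all large $m$, the probability of
\[
\frac1M\sum_{i=0}^{M-1}\Bigl|\frac{H_{i+m}(\mu_0)-H_i(\mu_0)}m-d\Bigr|<\ve
\]
tends to $1$ as $M\to\infty$.
\end{lem}

\begin{proof}
Consider the stopping time $T(t)=\min\{k\ge1\mid L_k\ge t\}$. By \eqref{eq:Y} and the concavity of conditional entropy,
\begin{equation}\label{eq:conc}
H_{t+m}(\mu_0)-H_t(\mu_0)\ge\Ex[H_m(\mu_{T(t)})\mid\F_0]-C.
\end{equation}
We have $T(t)=k$ on an interval of length $\log E'(X_k)$. So for bounded measurable $\phi$ the ergodic theorem gives
$M^{-1}\int_0^M\phi(\mu_{T(t)})\,dt\to\Ex^*\phi(\mu_0)$ almost surely, where $d\Pb^*=\chi^{-1}\log E'(X_0)\,d\Pb$. Integrating \eqref{eq:conc} and using \eqref{eq:tele}, we find that almost surely
\[
\liminf_{M\to\infty}H_M(\mu_0)/M\ge d:=\limsup_{m\to\infty}\Ex^*H_m(\mu_0)/m.
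\]
The variables $H_M(\mu_0)/M$ are bounded, so they converge to $d$ in $L^1(\Pb^*)$, and hence in $L^1(\Pb)$. By \eqref{eq:drop}, $d\le(h-\kappa)/\chi<1$.

Put $u_t=(H_{t+m}(\mu_0)-H_t(\mu_0))/m-d$. Its average over $[0,M]$ tends to $0$ in probability by \eqref{eq:tele}. By \eqref{eq:conc}, the average of its negative part has upper limit at most $\Ex^*|H_m(\mu_0)/m-d|+C/m$ almost surely. This is small for large $m$. Replacing $t$ by $\lfloor t\rfloor$ costs $O(1/m)$.
\end{proof}

\subsection{Entropy growth}
We use Hochman's inverse theorem in the following form. It results from \cite[Theorems 2.7 and 4.11]{Hochman} on rescaling and averaging over components.

\begin{thm}[Hochman]\label{thm:H}
Given $\ve>0$, an integer $m\ge2$ and a bounded interval, there is $\delta\in(0,1)$ with the following property for all large integers $M$. If $\mu,\theta$ are probability measures on that interval and $H_M(\theta*\mu)<H_M(\mu)+\delta M$, then all but at most $\ve M$ integers $0\le i<M$ satisfy
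\[
H_{i+m}(\mu)-H_i(\mu)>(1-\ve)m\quad\text{or}\quad H_{i+m}(\theta)-H_i(\theta)<\ve m.
\]
\end{thm}

Let $a\mu$ denote the image of $\mu$ under $y\mapsto ay$.

\begin{lem}\label{lem:growth}
For each $\ve>0$ there is $\delta\in(0,1)$ such that, outside an event of probability $p_M$ with $p_M\to0$ as $M\to\infty$,
\begin{equation}\label{eq:growth}
H_M(\theta*a\mu_0)\ge dM+\delta\bigl(H_M(\theta)-2\ve M\bigr)
\end{equation}
for all $a\in[\Lambda^{-1},1]$ and all probability measures $\theta$ on $[0,1]$.
\end{lem}

\begin{proof}
Apply Theorem \ref{thm:H} with $\ve'=\min(\ve,1-d)/10$ and a large $m$. By Lemma \ref{lem:dim}, with probability tending to $1$, each of the measures $a\mu_0$ satisfies the first alternative for at most $\ve'M$ indices. On this event, either $H_M(\theta*a\mu_0)\ge H_M(\mu_0)+\delta M-C$, or summing over $i$ gives $H_M(\theta)\le3\ve'M+O(m)\le\ve M$. We always have $H_M(\theta*a\mu_0)\ge H_M(\mu_0)-C$ and $H_M(\theta)\le M+1$. In both cases, therefore,
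\[
H_M(\theta*a\mu_0)\ge H_M(\mu_0)-C+\delta(H_M(\theta)-\ve M).
\]
Finally, $H_M(\mu_0)-C\ge(d-\delta\ve)M$ with probability tending to $1$.
\end{proof}

Let $K$ be an integer with $K\log\lambda>\chi$, and put
\[
N=Kn,\qquad U=\omega_{n+1}^N,\qquad t_0=\chi n,\qquad t_1=N\log\lambda.
\]
We estimate $H(\omega_1^n\mid\F_0,U,\dg{Y_0}{t_1})$ from both sides as $n\to\infty$.

\begin{prop}\label{prop:lower}
For every such $K$, we have $H(\omega_1^n\mid\F_0,U,\dg{Y_0}{t_1})\ge\kappa n-o(n)$.
\end{prop}

\begin{proof}
Let $D=(\lfloor nL_n\rfloor,\lfloor nX_n\rfloor)$, which takes $O(n^3)$ values, and let $\mathcal H=\F_0\vee\sigma(D,U)$. We claim that
\begin{equation}\label{eq:claim}
I_n:=H(\dg{Y_0}{t_1}\mid\mathcal H)-H(\dg{Y_0}{t_0}\mid\mathcal H)\le o(n).
\end{equation}
Granting this, \eqref{eq:drop} gives $H(\dg{Y_0}{t_1}\mid\F_0,U)\le(h-\kappa)n+o(n)$. On the other hand $H(\omega_1^n\mid\F_0,U)\ge hN-H(U)=hn-o(n)$. The proposition follows by subtraction.

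To prove \eqref{eq:claim}, fix $\ve$ and $\delta$ as in Lemma \ref{lem:growth} and a large $M$. Constants $C$ do not depend on these. Let $q=\lfloor\sqrt n\rfloor$. For $t\in[t_0,t_1]$ put
\[
T=\min\{k\ge n+q\mid L_k\ge t\},\qquad
\G_t=\F_0\vee\sigma(T,D,\omega_{n+1}^T,\dg{S_T}t).
\]
Then $T\le N$ and $\G_t\subset\F_T$. Let $\theta$ be the conditional law, given $\G_t$, of the fractional part $V$ of $2^tS_T$. Thus $\Ex H_M(\theta)=H(\dg{S_T}{t+M}\mid\G_t)$.

We write $e(t)$ for any nonnegative error with $\int_{t_0}^{t_1}e(t)\,dt=o(n)$ for fixed $M$. The event $A_t=\{n+q<T\le N-q\}$ fails only if $t\le L_{n+q}$ or $t>t_1-q\log\lambda$. So $\Pb(A_t^c)=e(t)$. On $A_t$ we have $T=T(t)$, and hence every nonnegative stationary sequence $\xi_k$ satisfies
\begin{equation}\label{eq:stat}
\int_{t_0}^{t_1}\Ex[\xi_T1_{A_t}]\,dt\le N\log\Lambda\cdot\Ex\xi_0.
\end{equation}

\emph{Step 1.} The data $D$ and $\omega_{n+1}^k$ determine $X_k$ and $L_k$ to within $C/n$. So, given $\mathcal H$ and $\dg{Y_0}t$, the pair $(T,\dg{S_T}t)$ takes boundedly many values, and conditioning on it costs at most $C$. On $A_t$, the data $\mathcal H$ and $T$ determine $Y_T$ to within $C(n^{-1}+\lambda^{-q})$. For large $n$ they thus determine $Y_0-S_T=2^{-L_T}Y_T$ to within $2^{-t-M}$. Since $\G_t\subset\mathcal H\vee\sigma(T,\dg{S_T}t)$, we get
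\begin{equation}\label{eq:step1}
H(\dg{Y_0}{t+M}\mid\mathcal H)-H(\dg{Y_0}t\mid\mathcal H)\le\Ex H_M(\theta)+C+e(t).
\end{equation}

\emph{Step 2.} Since $\F_0\subset\G_t$ and $H(\dg{Y_0}t\mid\G_t)\le C$,
\[
\mathsf H(t+M)-\mathsf H(t)\ge H(\dg{Y_0}{t+M}\mid\G_t)-C.
\]
Choose a $\G_t$-measurable $a\in[\Lambda^{-1},1]$ that is within $C/n$ of $2^{t-L_T}$ on $A_t$, and let $\bar Y_k=2^{-M}\dg{Y_k}M$. On $A_t$ we have, for large $n$,
\[
2^tY_0=\dg{S_T}t+V+a\bar Y_T+O(2^{-M}).
\]
Let $\bar\mu_k$ and $\nu_k$ be the laws of $\bar Y_k$ given $\F_k$ and given $\omega_{k-q+1}^k$, respectively. Let $\xi_k$ be their total variation distance. As $\bar Y_0$ takes finitely many values, martingale convergence gives $\Ex\xi_0\to0$ as $n\to\infty$.

Now $V$ is $\F_T$-measurable and $\nu_T$ is $\G_t$-measurable. So the law of $(V,\bar Y_T)$ given $\G_t$ is within $\Ex[\xi_T\mid\G_t]$ of $\theta\otimes\nu_T$ in total variation, and the latter is within $\xi_T$ of $\theta\otimes\bar\mu_T$. Entropy on a fixed finite set is uniformly continuous. Using \eqref{eq:stat}, we conclude that
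\begin{equation}\label{eq:step2}
\mathsf H(t+M)-\mathsf H(t)\ge\Ex H_M(\theta*a\mu_T)-C-e(t).
\end{equation}

\emph{Step 3.} Apply \eqref{eq:growth} to $\mu_T$ in \eqref{eq:step2}, and then use \eqref{eq:step1}. When $\mu_T$ violates \eqref{eq:growth} we lose at most $3M$, and this event is controlled by \eqref{eq:stat}. Integrating over $[t_0,t_1]$ and using \eqref{eq:tele}, we obtain
\[
\mathsf H(t_1)-\mathsf H(t_0)\ge d(t_1-t_0)+\delta I_n-CN(\delta\ve+p_M+M^{-1})-o(n).
\]
The left side is $d(t_1-t_0)+o(n)$ by Lemma \ref{lem:dim}. Hence
\[
\limsup_{n\to\infty} I_n/N\le C\bigl(\ve+\delta^{-1}(p_M+M^{-1})\bigr).
\]
Letting $M\to\infty$ and then $\ve\to0$ proves \eqref{eq:claim}.
\end{proof}

\subsection{Separation of jets}
The upper bound expresses that a very accurate value of $Y_k$, together with $U$, usually reveals the whole jet $\mathbf Y_k$.

\begin{prop}\label{prop:upper}
If $K$ is large enough, then $H(\omega_1^n\mid\F_0,U,\dg{Y_0}{t_1})\le\kappa_rn+o(n)$.
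\end{prop}

\begin{proof}
Take an integer $b$ with $bh>3\log\ell$, and then $K$ so large that $(\Lambda\lambda^{-K})^{1/(r-1)}<\Lambda^{-b}$. Let $0\le k<n$. By \eqref{eq:Y}, the data $\F_k$ and $\dg{Y_0}{t_1}$ provide an approximation to $Y_k$ with error at most $\Lambda^n\lambda^{-N}$. The word $w=\omega_{k+1}^n$ satisfies
\begin{equation}\label{eq:true}
|\mathbf S_r(X_k;wU0^\infty)-\mathbf Y_k|\le C\lambda^{n-N}.
\end{equation}
Let $w'\in\A^{n-k}$ be the first word for which $S(X_k;w'U0^\infty)$ is closest to the approximation. Put $\widetilde{\mathbf Y}_k=\mathbf S_r(X_k;w'U0^\infty)$, which is determined by $\F_k$, $U$ and $\dg{Y_0}{t_1}$. We claim that $\widetilde{\mathbf Y}_k-\mathbf Y_k\to0$ in probability, uniformly in $k$.

Fix $\ve>0$. If $n$ is large and $|\widetilde{\mathbf Y}_k-\mathbf Y_k|>2\ve$ in the maximum norm, then by \eqref{eq:true} the point $X_k$ lies in
\begin{equation}\label{eq:sub}
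\Bigl\{x\in[0,1]\Bigm||\Delta(x)|\le\eta,\ \max_{i<r}|\Delta^{(i)}(x)|\ge\ve\Bigr\},
\end{equation}
where $\Delta=S(\cdot;wU0^\infty)-S(\cdot;w'U0^\infty)$ and $\eta=C\Lambda^n\lambda^{-N}$. All these functions lie in one compact subset of $\Ci^{r-1}([0,1])$. So we can divide $[0,1]$ into $C_\ve$ intervals on which each $\Delta^{(i)}$ oscillates by less than $\ve/2$. On an interval that meets \eqref{eq:sub}, we have $|\Delta^{(i)}|\ge\ve/2$ for some $1\le i<r$. There the set $\{|\Delta|\le\eta\}$ has boundedly many components by Rolle's theorem. Taking an $i$th finite difference shows that each has length at most $C(\eta/\ve)^{1/i}$. For large $n$, the set \eqref{eq:sub} is therefore covered by $C_\ve$ intervals of length $\Lambda^{-bn}$.

Thus, for each value of $U$, our event confines $X_k$ to $C_\ve\ell^{2n}$ such intervals. Each of them meets at most three of the intervals $g_v([0,1])$, $v\in\A^{bn}$. This leaves at most $3C_\ve\ell^{3n}$ possibilities for $\omega_{k-bn+1}^n$. By the Shannon--McMillan theorem, outside an event of probability $o(1)$, the word $U$ belongs to a set of $2^{h(N-n)+o(n)}$ words, and the word $\omega_{k-bn+1}^N$ has probability at most $2^{-h(N-n+bn)+o(n)}$. So our event has probability at most $o(1)+C_\ve\ell^{3n}2^{-bhn+o(n)}=o(1)$, uniformly in $k$. This proves the claim.

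Let $\mathcal P$ be a finite partition of $\R^r$ whose boundaries are null for the law of $\mathbf Y_0$. Then $\mathcal P(\widetilde{\mathbf Y}_k)=\mathcal P(\mathbf Y_k)$ with probability $1-o(1)$. Fano's inequality and stationarity give
\[
H(\omega_{k+1}\mid\F_k,U,\dg{Y_0}{t_1})\le H(\omega_1\mid\F_0,\mathcal P(\mathbf Y_0))+o(1).
\]
We sum over $k$. As $\mathcal P$ is refined to points, the entropy on the right decreases to $\kappa_r$.
\end{proof}

\subsection{The end of the proof}\label{ss:end}
Propositions \ref{prop:lower} and \ref{prop:upper} give $\kappa\le\kappa_r$. By Lemma \ref{lem:measure} and \eqref{eq:chain}, this proves Theorem \ref{thm:formula} for finite $r$. The measure $\Pb$ does not depend on $r$, and $\kappa_\infty=\lim_r\kappa_r$ by martingale convergence. Since \eqref{eq:chain} also holds for $r=\infty$, that case follows.\qed

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
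If $\tau=\varphi\circ E-\varphi+c$, then $S(\cdot;\alpha)=\varphi'$ for all $\alpha\in\A^\infty$, and $\ncal(\tau)=\ell$. Otherwise, \cite[Theorem 1.1]{GS} states that the real analytic functions $x\mapsto\int_0^xS(y;\alpha)\,dy$ on $\R$, for $\alpha\in\A^\infty$, are pairwise distinct. Their derivatives then have distinct Taylor series at every point. So $\ncal_\infty(\tau;1)=1$, and Theorem \ref{thm:formula} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:open}}

\subsection{Notation}
Let $\Pi=\{(\alpha,\beta)\in\A^\infty\times\A^\infty\mid\alpha_1<\beta_1\}$, with the maximum metric. For $z=(\alpha,\beta)\in\Pi$ put
\[
\Delta_\tau(x;z)=S_\tau(x;\alpha)-S_\tau(x;\beta).
\]
This is linear in $\tau$, and primes will denote derivatives in $x$. We have $\tau\in\U_r$ exactly when the functions $\Delta_\tau^{(i)}$, $0\le i<r$, have no common zero in the compact space $[0,1]\times\Pi$. So $\U_r$ is open, and its elements are partially captive by Theorem \ref{thm:formula}.

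For small $\rho>0$, let $W_\rho$ be the set of words $w$ with $\|w\|\le\rho$ that have no proper prefix with this property. Their cylinders partition $\A^\infty$. For these words $\|w\|$ is comparable to $\rho$, so $\#W_\rho$ is comparable to $\rho^{-1}$.

\subsection{Local perturbations}
Given $x\in[0,1]$ and small $\sigma>0$, put $J=[x-\sigma,x+\sigma]\cap[0,1]$ and
$\|u\|_J=\max_{0\le i<r}\sigma^{i+1-r}\sup_J|u^{(i)}|$.

\begin{lem}\label{lem:local}
Let $x\in[0,1]$ and $z\in\Pi$.
\begin{enumerate}
\item There are $C$ and a neighbourhood of $z$ with the following property. For all small $\sigma$, all $z'$ in the neighbourhood and all $u\in\Ci^{r-1}(J)$, some $\psi\in\Ci^r(\Sone)$ satisfies $\Delta_\psi(\cdot;z')=u$ on $J$ and $\|\psi\|_{\Ci^r}\le C\|u\|_J$.
\item If $x$ is not periodic, $\tilde z\in\Pi\setminus\{z\}$ and $\sigma$ is small, then $\psi\mapsto(\Delta_\psi(\cdot;z),\Delta_\psi(\cdot;\tilde z))$ maps $\Ci^r(\Sone)$ onto $\Ci^{r-1}(J)^2$.
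\end{enumerate}
\end{lem}

\begin{proof}
By rescaling a fixed linear extension operator, extend $u$ to a function $\hat u$ with zero integral, supported in $\hat J=[x-2\sigma,x+2\sigma]$, such that $|\hat u^{(i)}|\le C\sigma^{r-1-i}\|u\|_J$ for $i<r$. For a fixed word $w$, let $\psi_{w,u}\in\Ci^r(\Sone)$ be supported in $g_w(\hat J)$ modulo $1$ and satisfy $(\psi_{w,u}\circ g_w)'=\hat u$ on $\hat J$. By \eqref{eq:dist}, for every word $v$,
\begin{equation}\label{eq:tail}
\|\psi_{w,u}\|_{\Ci^r}\le C_w\|u\|_J,\qquad
\|(\psi_{w,u}\circ g_v)'\|_J\le C_w\lambda^{-|v|}\|u\|_J.
\end{equation}
For fixed $v$ and small $\sigma$, the function $\psi_{w,u}\circ g_v$ vanishes on $J$ unless $g_v(x)=g_w(x)$ in $\Sone$.

(1) Write $z=(\alpha,\beta)$. The distinct points $g_{\alpha_1}(x),g_{\beta_1}(x)\in\Sone$ have the same image, so one of them is not periodic. By symmetry suppose it is the first, and take $w=\alpha_1$. This point occurs at most once on any backward orbit. If it equals $g_{[\beta]_k}(x)$ for some $k$, then $k\ge2$, and $G=E\circ g_{[\beta]_k}$ is a local inverse branch of $E^{k-1}$ fixing $x$. In that case $G(J)\subset J$, and we put $Pu=G'\cdot u\circ G$. Otherwise put $P=0$.

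By \eqref{eq:dist} we have $\|P^j\|\le C\lambda^{-j}$, so $(I-P)^{-1}$ is bounded uniformly in $\sigma$. Suppose that $z'$ agrees with $z$ in the first $q$ places, where $q$ is large, and that $\sigma$ is small in terms of $q$. By \eqref{eq:tail}, the operator $u\mapsto\Delta_{\psi_{w,u}}(\cdot;z')|_J$ is within $C\lambda^{-q}$ of $I-P$. It therefore has a uniformly bounded inverse.

(2) Now the points $g_v(x)$ are all distinct. The pairs $z$ and $\tilde z$ differ as unordered pairs. So there is a word $w$ that is a prefix of exactly one entry of $z$ and of no entry of $\tilde z$, and a word $\tilde w$ with the roles reversed. Substitute $\psi=\psi_{w,u}+\psi_{\tilde w,\tilde u}$. By \eqref{eq:tail}, as $\sigma\to0$ the resulting operator approaches $(u,\tilde u)\mapsto(\pm u,\pm\tilde u)$ in norm. Hence it is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}(1)]
Let $\tau\notin\U_r$, and let $(x,z)$ be a common zero of the $\Delta^{(i)}_\tau$, with $z=(\alpha,\beta)$. By Taylor's formula, $\|\Delta_\tau(\cdot;z)\|_J\to0$ as $\sigma\to0$. Fix a small $\sigma$ and a word $v$ with $g_v([0,1])\subset J$. Put $a=[\alpha]_nv$ and $b=[\beta]_nv$, so that $(a^\infty,b^\infty)\to z$ as $n\to\infty$. By Lemma \ref{lem:local}(1), an arbitrarily $\Ci^r$-small change of $\tau$ makes $S(\cdot;a^\infty)$ and $S(\cdot;b^\infty)$ equal to one function $u$ on $J$.

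Both $g_a$ and $g_b$ map $J$ into itself, and $u=S(\cdot;c)+g_c'\cdot u\circ g_c$ on $J$ for $c=a,b$. So every infinite concatenation $\gamma$ of $a$ and $b$ has $S(\cdot;\gamma)=u$ on $J$. The perturbed function therefore has $\ncal\ge2^{1/|a|}>1$, and $\tau$ is not an interior point.
\end{proof}

\subsection{Generic perturbations}\label{ss:generic}
As in \cite{Tsujii,NTW}, we perturb with random parameters. Let $\varphi_1,\varphi_2,\dots$ be nonzero multiples of the trigonometric basis functions, with $\sum\|\varphi_i\|_{\Ci^r}$ as small as we please. Put
$\tau_{\mathbf t}=\tau+\sum t_i\varphi_i$, with $t_i$ independent and uniform in $[-1,1]$.

Let $k\le r$. By Lemma \ref{lem:local}(1), the map $\psi\mapsto(\Delta_\psi^{(i)}(x;z))_{i<k}$ is onto $\R^k$. By density and compactness, there is $m$ such that its restriction to the span of $\varphi_1,\dots,\varphi_m$ has a right inverse bounded uniformly in $(x,z)$. So for $\tau\in\Ci^k$ the random vector $(\Delta_{\tau_{\mathbf t}}^{(i)}(x;z))_{i<k}$ has a density bounded uniformly in $(x,z)$.

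\begin{proof}[Proof of Theorem \ref{thm:open}(2) for $r\ge4$, and of the $\Ci^\infty$ statement]
The space $[0,1]\times\Pi$ has a $\rho$-net of $O(\rho^{-3})$ points. If $\tau_{\mathbf t}\notin\U_4$, then at some point of the net $\Delta,\Delta',\Delta''$ are $O(\rho)$ and $\Delta'''=o(1)$, uniformly in $\mathbf t$. This has probability $O(\rho^{-3})\cdot o(\rho^3)$. Letting $\rho\to0$, we see that $\tau_{\mathbf t}\in\U_4$ almost surely. So $\U_4\cap\Ci^r\subset\U_r$ is open and dense in $\Ci^r$. If $E$ is smooth, this holds for every $r\ge4$, and hence $\U_4\cap\Ci^\infty$ is open and dense in $\Ci^\infty$.
\end{proof}

For $r=3$ this count is borderline, and $\Delta''$ is merely continuous in $x$. We shall use the random perturbation only to control the sets
\[
Z_x(\tau)=\{z\in\Pi\mid\Delta_\tau(x;z)=\Delta'_\tau(x;z)=0\}.
\]

\begin{lem}\label{lem:fibre}
Let $r=3$.
\begin{enumerate}
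\item If $\tau\in\Ci^2$ and $x\in[0,1]$, then $Z_x(\tau_{\mathbf t})=\emptyset$ almost surely.
\item If $\tau\in\Ci^3$, then almost surely $\dim_HZ_x(\tau_{\mathbf t})\le1/2$ for all $x\in[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $t_i$ for $i>m$, so that $\mathbf t$ ranges over $[-1,1]^m$. By Lemma \ref{lem:null} in Appendix \ref{app:null}, the compact sets $\{S_{\tau_{\mathbf t}}(y;\alpha)\mid\alpha\in\A^\infty\}$ are Lebesgue null. They depend continuously on $(y,\mathbf t)$. Dini's theorem, applied to the measures of their $\rho$-neighbourhoods, shows that they are covered by $o(\rho^{-1})$ intervals of length $\rho$, uniformly in $(y,\mathbf t)$.

Divide $[-1,1]^m$ into cubes of side $\rho$, and $\Pi$ into $O(\rho^{-2})$ cylinders given by pairs $w,w'\in W_\rho$. If $Z_x(\tau_{\mathbf t})$ meets a given cylinder for some $\mathbf t$ in a cube, then $(\Delta,\Delta')=O(\rho)$ on the whole cylinder and cube. So this happens for only $O(\rho^{2-m})$ cubes. On such a cube, with centre $\mathbf t^*$, \eqref{eq:cocycle} gives
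\[
(S,S')_{\tau_{\mathbf t}}(x;w\alpha)=(S,S')_{\tau_{\mathbf t}}(x;w)+(g_w'(x),g_w''(x))\,S_{\tau_{\mathbf t^*}}(g_w(x);\alpha)+O(\rho^2),
\]
and likewise for $w'$. Consequently the affine map
\[
\mathbf t\mapsto(S,S')_{\tau_{\mathbf t}}(x;w)-(S,S')_{\tau_{\mathbf t}}(x;w')
\]
must take its value in one of $o(\rho^{-2})$ discs of radius $O(\rho^2)$. For small $\rho$ its linear part has a uniformly bounded right inverse. Each disc thus accounts for volume $O(\rho^{m-2}\rho^4)$ in the cube. The total volume is
$O(\rho^{-2})\,O(\rho^{2-m})\,o(\rho^{-2})\,O(\rho^{m+2})=o(1)$.

(2) By (1), almost surely $Z_x(\tau_{\mathbf t})$ is empty for all periodic $x$. Let $\Omega\subset[0,1]\times\Pi^2$ be the open set of $(x,z,\tilde z)$ at which
\[
\psi\mapsto\bigl(\Delta_\psi(x;z),\Delta'_\psi(x;z),\Delta_\psi(x;\tilde z),\Delta'_\psi(x;\tilde z)\bigr)
\]
is onto $\R^4$. By Lemma \ref{lem:local}(2), it contains every triple with $x$ not periodic and $z\ne\tilde z$. For $\psi=\tau_{\mathbf t}$ this vector is uniformly Lipschitz in $(x,z,\tilde z)$. On a compact subset of $\Omega$ it has a uniformly bounded density, and that subset has a $\rho$-net of $O(\rho^{-5})$ points. So the expected number of $\rho$-balls needed to cover its zeros there is $O(\rho^{-1})$. Almost surely, therefore, its zero set in $\Omega$ has Hausdorff dimension at most $1$.

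If $\dim_HZ_x>1/2$, take a Frostman measure $\nu$ on $Z_x$ with exponent $s>1/2$. Then $\delta_x\times\nu\times\nu$ is carried by this zero set and has exponent $2s>1$, a contradiction.
\end{proof}

\subsection{The case $r=3$}
We now change $\tau'''$ by a definite amount while hardly moving $\tau$ in $\Ci^2$. A similar freedom in the top derivative is exploited in Moreira's work on $\Ci^1$ Cantor sets \cite{Moreira}. We use the Lov\'asz local lemma \cite[Lemma 5.1.1]{AS}. For finitely many events determined by independent variables, write $A'\sim A$ if $A'\ne A$ and the two involve a common variable. The lemma states that if numbers $y_A\in[0,1)$ satisfy
\begin{equation}\label{eq:LLL}
\Pb(A)\le y_A\prod_{A'\sim A}(1-y_{A'})\quad\text{for all }A,
\end{equation}
then with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem \ref{thm:open}(2) for $r=3$]
By Lemma \ref{lem:fibre}, it suffices to approximate $\tau\in\Ci^3$ for which $Z_x(\tau)$ is empty at periodic $x$ and has dimension at most $1/2$ at every $x$. Fix $0<\ve<1$, and fix $q$ with $4\sum_{k>q}\lambda^{-3k}\le\Lambda^{-3}$. For a function $\phi$ with $|\phi|\le1$ and $z=(\alpha,\beta)$, put
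\[
R_\rho\phi(x;z)=\sum_w\pm\, g_w'(x)^3\phi(g_w(x)).
\]
The sum is over the nonempty prefixes $w$ of $\alpha$ (with sign $+$) and of $\beta$ (with sign $-$) such that $\|w\|^3\ge\rho$. It has $O(\log\rho^{-1})$ terms, is unchanged if $z$ moves by at most $\rho$, and changes by $O(\rho)$ if $\rho$ is decreased. For $\psi\in\Ci^3$ with $|\psi'''|\le1$,
\begin{equation}\label{eq:third}
\Delta_\psi''=R_\rho\psi'''+O(\rho+\|\psi\|_{\Ci^2}).
\end{equation}
We choose a large $C_1$, then a small $\eta$, and finally a small $\sigma$ with $1/\sigma\in\Z$.

\emph{Step 1.} Cover each $Z_x(\tau)$ by finitely many open balls whose radii satisfy $\sum\rho^{0.55}<\eta$. The same balls cover $Z_{x'}(\tilde\tau)$ for $(x',\tilde\tau)$ near $(x,\tau)$ in $[0,1]\times\Ci^2$. By compactness, there are $\rho_*>0$ and a $\Ci^2$-neighbourhood $\mathscr W$ of $\tau$ with the following property. Every sufficiently short interval $I$ has a finite family $\mathcal B_I$ of balls, with radii at least $\rho_*$ and $\sum\rho^{0.55}<\eta$, that covers $Z_x(\tilde\tau)$ for all $x\in I$ and $\tilde\tau\in\mathscr W$. We may take $\mathcal B_I$ empty when $I$ meets a fixed small neighbourhood of the points of period at most $q$.

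Divide $[0,1]$ into intervals $I$ of length $\sigma\le\rho_*$, so short that each $\Delta''_\tau(\cdot;z)$ oscillates by at most $\rho_*$ on them. Let $\xi_I$ be independent and uniform in $[-\ve,\ve]$. Let $\phi$ equal $\xi_I$ on the left half of $I$ and $-\xi_I$ on the right half.

\emph{Step 2.} Consider $I$ and a ball in $\mathcal B_I$ with centre $z$ and radius $\rho$. The possible jumps of $R_\rho\phi(\cdot;z)$ cut $I$ into $O(\log\rho^{-1})$ pieces. On each piece $\Delta_\tau''+R_\rho\phi$ oscillates by $O(\rho)$. Pick $x$ inside each piece, and introduce the event and weight
\[
A=\{|\Delta_\tau''(x;z)+R_\rho\phi(x;z)|\le C_1\rho\},\qquad y_A=\rho^{0.95}.
\]

Let $I'$ be the interval containing $g_{\alpha_1}(x)$. Suppose that $g_w(x)\in I'$ for another word $w$ in the sum, with $|w|\le q$. As $\sigma$ is small, $|w|\ge2$, and $E^{|w|-1}(x)$ is within $\Lambda^q\sigma$ of $x$. Then $x$ is close to a point of period at most $q$, which is excluded. So the coefficient of $\xi_{I'}$ in $R_\rho\phi(x;z)$ has modulus at least $\Lambda^{-3}/2$. Hence
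\[
\Pb(A)\le CC_1\rho/\ve\le\rho^{0.96}
\]
if $\eta$ is small.

Next fix any interval $I'$. An event involving $\xi_{I'}$ comes from an interval $I$, a ball of radius $\rho$ in $\mathcal B_I$, and a word $w$ with $\|w\|^3\ge\rho$ and $g_w(I)\cap I'\neq\emptyset$. Since $\|w\|\ge\sigma$, there are at most three such words of each length. Each word allows at most $C/\|w\|$ intervals $I$. For given $w$ and $I$, the weights add up to at most
\[
C\sum_{\rho\le\|w\|^3}\rho^{0.95}\log\rho^{-1}\le C\|w\|^{1.05}\sum\rho^{0.55}\le C\eta\|w\|^{1.05}.
\]
So the events involving $\xi_{I'}$ have total weight at most $C\eta\sum_k\lambda^{-0.05k}\le C\eta$. As $A$ involves $O(\log\rho^{-1})$ variables, the product in \eqref{eq:LLL} is at least $\rho^{C\eta}\ge\rho^{0.01}$. Thus \eqref{eq:LLL} holds, and we fix $\phi$ for which none of the events occurs.

Let $F$ be the finite set of $x\in[0,1]$ such that $g_w(x)\in\frac\sigma2\Z$ for some word $w$, possibly empty, with $\|w\|^3\ge\rho_*$. Recall that $\Delta''_\tau$ is Lipschitz in $z$. If $C_1$ was chosen large enough, we obtain
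\begin{equation}\label{eq:margin}
|\Delta_\tau''(x;z)+R_{\rho_*}\phi(x;z)|\ge C_1\rho_*/2
\quad\text{for }x\notin F,\ \tilde\tau\in\mathscr W,\ z\in Z_x(\tilde\tau).
\end{equation}

\emph{Step 3.} Since $\phi$ has zero mean on each $I$, it is the weak third derivative of some $\psi\in\Ci^2(\Sone)$ with $\|\psi\|_{\Ci^2}\le C\sigma$. By Lemma \ref{lem:fibre}(1), there is $\psi_1$ with $\|\psi_1\|_{\Ci^3}\le\sigma$ such that $Z_x(\tau+\psi+\psi_1)=\emptyset$ for all $x\in F$. This persists for $x$ in a neighbourhood $F'$ of $F$ and under $\Ci^2$-small changes.

Let $\tilde\psi$ be a mollification of $\psi$ at a sufficiently small scale, and put $\tilde\tau=\tau+\tilde\psi+\psi_1$. Then $\tilde\tau\in\mathscr W$, $|\tilde\psi'''|\le\ve$, and $Z_x(\tilde\tau)=\emptyset$ for $x\in F'$. For $x\notin F'$ we have $R_{\rho_*}\tilde\psi'''(x;z)=R_{\rho_*}\phi(x;z)$. So \eqref{eq:third} and \eqref{eq:margin} give
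$|\Delta_{\tilde\tau}''(x;z)|\ge(C_1/2-C)\rho_*>0$ whenever $z\in Z_x(\tilde\tau)$. Hence $\tilde\tau\in\U_3$, and $\|\tilde\tau-\tau\|_{\Ci^3}\le\ve+C\sigma$.
\end{proof}

\subsection{The end of the proof}
It remains to prove (3), which we do by Newhouse's mechanism for persistent tangencies \cite{Newhouse}. A Cantor set in $\R$ has thickness at least $\mathfrak t$ if its bounded gaps can be removed from its convex hull in such an order that each, when removed, is flanked by two intervals at least $\mathfrak t$ times as long. The gap lemma states that two Cantor sets of thickness greater than $1$ intersect, unless one lies in a component of the complement of the other.

\begin{prop}
For every $\Ci^2$ expanding map $E$ there is $\tau_0\in\Ci^2(\Sone)$ such that no $\tau\in\Ci^2(\Sone)$ sufficiently $\Ci^1$-close to $\tau_0$ belongs to $\U_2$.
\end{prop}

\begin{proof}
Here $C$ depends only on $E$. Take $\ve>0$ small and then $k$ large. Let $v=0^{k-1}1$ and $V=g_v([0,1])\subset(0,1)$. Two occurrences of $v$ in a word cannot overlap. So the inverse branches of the first return map to $V$ are the maps $g_{wv}$, where $w$ is a possibly empty word not containing $v$.

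List these branches as $G_i=g_{u_i}$, $i\ge1$, so that $r_i=|G_i(V)|/|V|$ is nonincreasing. The intervals $G_i(V)$ lie in the interior of $V$ and have disjoint interiors. Almost every point returns to $V$, so $\sum r_i=1$. By \eqref{eq:dist}, $r_i\le\lambda^{-k}$ and $G_i'/r_i=1+O(\lambda^{-k})$ on $V$. The ratio belonging to $wv$ is comparable to $\|w\|\,|V|$. The words $w=1^j$, $j\ge0$, therefore show that $r_i\le Cr_{i+1}$ for all $i$.

Let $p$ be minimal with $\sum_{i\le p}r_i\ge1-2\ve$, and put $s_i=r_i/\sum_{j\le p}r_j$. For large $k$ we have $s_i\le1/2$ and $1-3\ve\le G_i'/s_i\le1-\ve$. Divide $[-1,1]$, from left to right, into intervals $[c_i-s_i,c_i+s_i]$, $1\le i\le p$.

Let $J$ be a closed interval in the interior of $V$ that contains $G_i(V)$ for $i\le p+2$. If $\tau_0$ is supported in $V$, then $S_{\tau_0}(\cdot;u_i)=(\tau_0\circ G_i)'$ on $J$. The intervals $G_i(J)$ are disjoint, so we can choose $\tau_0$ such that, on $J$,
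\[
S_{\tau_0}(\cdot;u_i)=c_i\quad(i\le p),\qquad
S_{\tau_0}(\cdot;u_{p+1})=r_{p+1}Q,\qquad S_{\tau_0}(\cdot;u_{p+2})=0.
\]
Here $Q$ is smooth, $\max_JQ=0$, and $Q=-10$ at the endpoints of $J$.

Let $\tau$ be so $\Ci^1$-close to $\tau_0$ that these $p+2$ functions change by at most $\ve r_{p+1}/2$. For $\gamma\in\{1,\dots,p\}^\infty$ and $x\in J$ put $U_\gamma(x)=S(x;u_{\gamma_1}u_{\gamma_2}\cdots)$. For $i\le p$, the map $\eta\mapsto S(x;u_i)+G_i'(x)\eta$ sends $[-1,1]$ into $[c_i-s_i,c_i+s_i]$, leaving margins of at least $\ve s_i/2$. On $[-1,1]$ it differs from $\eta\mapsto c_i+s_i\eta$ by at most $4\ve s_i$. Let $\pi(\gamma)\in[-1,1]$ be the point coded by $\gamma$ under the latter maps. By \eqref{eq:cocycle}, $|U_\gamma|\le1$ and
\begin{equation}\label{eq:thick}
|U_\gamma-\pi(\gamma)|\le8\ve s_{\gamma_1},\qquad
U_{\gamma'}-U_\gamma\ge\tfrac\ve2(s_{\gamma_1}+s_{\gamma_1'})\quad\text{if }\gamma_1<\gamma_1'.
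\end{equation}

We draw two conclusions. First, for $\gamma<\gamma'$ in the lexicographic order, $U_{\gamma'}-U_\gamma$ is positive and varies over $J$ by a factor of at most $C$. This follows from \eqref{eq:thick} after removing the common prefix by \eqref{eq:cocycle}. Second, for fixed $x_*\in J$, the Cantor set $\Sigma=\{U_\gamma(x_*)\}_\gamma$ has thickness at least $1/(C\ve)$. Indeed, its first-level pieces have diameters at least $s_i$, the gaps between them have lengths at most $8\ve(s_i+s_{i+1})$, and every piece is an affine image of a set of the same kind. Also, the convex hull of $\Sigma$ contains $[-\frac12,\frac12]$, and its bounded gaps are shorter than $C\ve$.

For $y=U_\gamma(x_*)\in\Sigma$ and $j=1,2$, put
\[
F_j(y,x)=G_{p+j}'(x)\,U_\gamma(G_{p+j}(x))/r_{p+1}.
\]
Extend $F_j$ to $y\in\R$, affinely on the bounded gaps and with slope $1$ on the unbounded ones. Its difference quotients in $y$ lie in $[C^{-1},C]$, and $|F_j(0,x)|\le C\ve$ by \eqref{eq:thick}. Define
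\[
\Psi(y,y')=\max_{x\in J}\Bigl\{\frac{S(x;u_{p+1})-S(x;u_{p+2})}{r_{p+1}}+F_1(y,x)-F_2(y',x)\Bigr\}.
\]
Its difference quotients lie in $[C^{-1},C]$ in $y$ and in $[-C,-C^{-1}]$ in $y'$, and $|\Psi(0,0)|\le C\ve$. So $\{\Psi=0\}$ is the graph of an increasing $C$-bi-Lipschitz map $\Gamma$ with $|\Gamma(0)|\le C\ve$.

The sets $\Sigma$ and $\Gamma(\Sigma)$ have thickness at least $1/(C\ve)$. Their convex hulls contain $[-C^{-1},C^{-1}]$, and their bounded gaps are shorter than $C\ve$. For small $\ve$ they intersect by the gap lemma. This gives sequences $\alpha=u_{p+1}\cdots$ and $\beta=u_{p+2}\cdots$ for which $S(\cdot;\alpha)-S(\cdot;\beta)$ has maximum $0$ on $J$. This function is negative at the endpoints of $J$, since $|F_j|\le2$ on $\Sigma\times J$. So $\alpha\ne\beta$, and the function vanishes together with its derivative at an interior point. Removing the common prefix of $\alpha$ and $\beta$ shows that $\tau\notin\U_2$.
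\end{proof}

This completes the proof of Theorem \ref{thm:open}.

\appendix

\section{The measure of the trapped set}\label{app:null}

Here we prove the fact used in Lemma \ref{lem:fibre}. Up to sign, the sets $\K_x=\{S(x;\alpha)\mid\alpha\in\A^\infty\}$ are the fibres of the trapped set of \cite{Faure}. They are compact, and depend on $x$ in a $1$-periodic and Lipschitz way. The idea that positive measure forces bounded overlap comes from the theory of self-similar sets \cite{Schief}.

\begin{lem}\label{lem:null}
If $E$ and $\tau$ are $\Ci^2$, then $\Leb\K_x=0$ for every $x$.
\end{lem}

\begin{proof}
Let $v(x)=\Leb\K_x$ and $\K_{x,w}=\{S(x;w\alpha)\mid\alpha\in\A^\infty\}$. A superscript $\rho$ will denote the closed $\rho$-neighbourhood. By \eqref{eq:cocycle}, $\Leb\K_{x,w}=g_w'(x)v(g_w(x))$. Hence $v\le\sum_jg_j'\cdot v\circ g_j$. The two sides have the same integral over a period, so they agree almost everywhere. It follows that $v$ is almost everywhere a multiple of the invariant density of $E$, which is continuous and positive. It also follows that, for almost every $x$, the sets $\K_{x,w}$ belonging to disjoint cylinders meet in null sets.

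Suppose that the multiple is not zero. Then some $\Delta_\tau(\cdot;z)$, with $z=(\alpha,\beta)\in\Pi$, does not vanish identically on $\R$. It is a uniform limit of periodic functions of mean zero, so it takes both signs on some compact interval $I$. The same is true for all $z'$ near $z$. Therefore, for at least $\rho^{-2}/C$ pairs $w,w'\in W_\rho$ with $w_1=\alpha_1$ and $w_1'=\beta_1$, the sets $\K_{x,w}$ and $\K_{x,w'}$ meet at some $x\in I$. By Lipschitz continuity in $x$, each such pair satisfies
\[
\int_I\Leb(\K_{x,w}^\rho\cap\K_{x,w'}^\rho)\,dx\ge\rho^2/C.
\]
For almost every $x\in I$, the sets $\K_{x,w}$, $w\in W_\rho$, are essentially disjoint, with measure at least $\rho/C$ and diameter at most $C\rho$. So their $\rho$-neighbourhoods have bounded overlap. Summing over the pairs gives
\[
\int_I\Leb(\K_{x,\alpha_1}^\rho\cap\K_{x,\beta_1}^\rho)\,dx\ge1/C.
\]
As $\rho\to0$, this contradicts the essential disjointness of $\K_{x,\alpha_1}$ and $\K_{x,\beta_1}$.

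Thus $v=0$ almost everywhere. Finally, for every $x\in[0,1]$,
\[
v(x)\le\sum_{w\in W_\rho}g_w'(x)v(g_w(x))\le C\int_0^1\Leb\K_y^{C\rho}\,dy,
\]
and the right side tends to $0$ with $\rho$.
\end{proof}

\end{document}
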